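\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[bookmarks=false,hidelinks]{hyperref}
\usepackage[top=2.8cm,bottom=2.8cm,left=2cm,right=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\eeta}{\boldsymbol{\eta}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Tr}{Tr}
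\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Thermodynamic limit of the even Pfaff lattice at arbitrary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The order parameters of the orthogonal ensemble with even couplings are the entries of the Lax matrix of the even Pfaff lattice. Benassi, Dell'Atti and Moro evaluated them for Gaussian weights and derived, by a formal expansion, a hydrodynamic chain for their thermodynamic limit. We study this limit for every confining even polynomial Hamiltonian. No assumption is made on the equilibrium measure, so all phase transitions are included. Every limit point of the Lax matrix is given by theta sums. The limit exists if and only if the set where the effective potential is minimal has at most two components, and it is then elementary. The variables of the hydrodynamic chain have finite limits if and only if the ensemble is in the regular one-cut phase, and there we obtain the solution of the chain in closed form. An exact string equation shows that the one-dimensional reduction found by those authors describes the ensemble only for Gaussian weights.
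\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The partition functions of the invariant random matrix ensembles are $\tau$-functions of integrable lattices, with the coupling constants as times. The entries of the Lax matrix can therefore serve as order parameters, and a phase transition appears as a breakdown of the continuum limit of the lattice. For Hermitian matrices with even couplings there is one order parameter. It solves the Volterra hierarchy, and its continuum limit solves the Hopf hierarchy~\cite{BM}. Real symmetric matrices lead to the Pfaff lattice~\cite{AHvM,AvM}, which has infinitely many order parameters. Their behaviour for large matrices is the subject of this paper.

We consider real symmetric matrices $M$ of order $m$ with weight $\exp(-N\Tr V(M))$, where
\begin{equation}\label{eq:V}
V(z)=\frac{z^2}{2}-\sum_{j=1}^{d}t_{2j}\,z^{2j}
\end{equation}
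has degree $2d\ge2$ and a positive leading coefficient. With $\rho=e^{-NV}$, the $\tau$-function is
\begin{equation}\label{eq:tau}
\tau_m=\int_{\lambda_1<\dots<\lambda_m}\prod_{i<j}(\lambda_j-\lambda_i)\prod_{i=1}^m\rho(\lambda_i)\,d\lambda_i ,
\end{equation}
and $\E_m$ is the corresponding expectation. The Lax matrix $L=(L_{il})_{i,l\ge0}$ represents multiplication by $z$ on the skew-orthonormal polynomials $q_i$ of the weight $\rho$ (see Section~\ref{sec:finite}). The order parameters $w^\ell_n$, $\ell\in\Z$, $n\ge1$, are its entries:
\begin{equation}\label{eq:rec}
zq_{2n}=q_{2n+1}+\sum_{k=1}^{n}w^{k}_{n-k+1}\,q_{2n-2k+1},\qquad
zq_{2n-1}=w^0_n\,q_{2n}+\sum_{k=1}^{n}w^{-k}_{n-k+1}\,q_{2n-2k}.
\end{equation}
Fix $x>0$. A \emph{thermodynamic sequence} is a sequence of pairs $(n,N)$ with $N\to\infty$ and $n/N\to x$. We say that a quantity has a \emph{thermodynamic limit} if it converges along every such sequence.

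Benassi, Dell'Atti and Moro~\cite{BDM} computed $w^\ell_n$ for the Gaussian ensemble. Our weight is obtained from theirs by $z\to\sqrt N z$, $t_{2j}\to N^{1-j}t_{2j}$, so their entries are our $w^\ell_n$ for $\ell>0$ and our $Nw^\ell_n$ for $\ell\le0$. Guided by the Gaussian values, they postulated an expansion in $1/N$. It implies the existence of the limits
\begin{equation}\label{eq:chainvars}
u^k=\lim w^k_n\quad(k\ge0),\qquad u^{-2}=\lim N(w^{-2}_n+w^0_n),\qquad u^{-k}=\lim Nw^{-k}_n\quad(k=1,\ k\ge3),
\end{equation}
and leads formally to an integrable hydrodynamic chain for them~\cite[Main Result 4]{BDM}. Under the further assumption that $w^{-k}_n=0$ for $k\ge3$, they reduced both the lattice and the chain to the same one-dimensional system, which solves the initial value problem in $t_2$ with Gaussian data~\cite[Main Result 5]{BDM}. This leaves open for which couplings the limits~\eqref{eq:chainvars} exist, what they are, and what happens at the other couplings.

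Other continuum limits of the Pfaff lattice were studied in~\cite{KP,BDM21}, and the quartic weight was treated at finite $n$ in~\cite{BD}. The closest rigorous asymptotic work is that of Borot and Guionnet~\cite{BG}; see also~\cite{Sh} and the earlier heuristics in~\cite{BDE,Ey}. They expand the partition function, and the skew-orthogonal polynomials away from the spectrum, in terms of theta functions. Their hypotheses require an off-critical equilibrium measure, and so exclude the phase transitions. Some critical cases are covered by the central limit theorem of~\cite{BLS}, for test functions subject to linear constraints.

Our results are stated in terms of the following set. Let $\mu$ be the positive measure of mass $2x$ that minimises $\int V d\mu-\frac12\iint\log|y-y'|\,d\mu(y)\,d\mu(y')$, and put
\begin{equation}\label{eq:Phi}
\Phi(y)=V(y)-\int\log|y-y'|\,d\mu(y'),\qquad K=\{y\in\R:\ \Phi(y)=\min\Phi\}.
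\end{equation}
It is known~\cite{DKM} that $\mu$ has a continuous density, that its support $\Sigma\subseteq K$ is a finite union of intervals, and that $K\setminus\Sigma$ is finite. The components $K_1,\dots,K_r$ of $K$ are thus \emph{cuts} (components of $\Sigma$) or \emph{points}, at which a cut is about to be born. The density may vanish inside a cut, or to a high order at an edge. We obtain four main results.

\begin{mainresult}[Finite $n$]\label{res:finite}
The symmetric matrix formed from $2w^{-1}_n$, $w^{-2}_n+w^0_n$ and $w^{-k}_n$, $k\ge3$, is positive definite and inverts an explicit band matrix. If $d\ge2$, then for every $n$ one has $w^{-k}_n\ne0$ for infinitely many $k$.
\end{mainresult}

\noindent This is Theorem~\ref{thm:string} with Corollary~\ref{cor:gauss}. Hence the one-dimensional reduction of~\cite{BDM} describes the ensemble only on the Gaussian line $t_4=t_6=\dots=0$. The next three results cover the whole space of couplings.

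\begin{mainresult}[Limit points of the Lax matrix]\label{res:theta}
For every $V$ and $x$, each thermodynamic sequence has a subsequence along which $L_{2n+i,2n+l}$ converges for all $i,l\in\Z$. The limit belongs to an explicit family of matrices $L^{\eeta}$ given by theta sums. The family has $r-1$ parameters and depends only on the set $K$.
\end{mainresult}

\noindent See Definition~\ref{def:theta} and Theorem~\ref{thm:theta}. For off-critical potentials a statement of this kind can be extracted from~\cite{BG}, which also provides the phase of the theta function. Our theorem has no such hypothesis, but for $r\ge3$ it does not give a formula for the phase $\eeta$ in terms of $n$ and $N$.

\begin{mainresult}[Existence of the thermodynamic limit]\label{res:limit}
All the order parameters $w^\ell_n$ have a thermodynamic limit if and only if $K$ has at most two components, that is, $K=\{y: a\le|y|\le b\}$ with $0\le a<b$. In this case, with $u=(b^2-a^2)/4$,
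\begin{equation}\label{eq:limits}
\begin{gathered}
w^k_n\to2\quad(k\ge1),\qquad w^0_n\to u,\qquad w^{-1}_n\to a^2,\\
w^{-2}_n\to-u-2a^2,\qquad w^{-k}_n\to2(-1)^{k-1}a^2\quad(k\ge3).
\end{gathered}
\end{equation}
\end{mainresult}

\noindent This combines Theorems~\ref{thm:two} and~\ref{thm:three}. When $K=[-2\sqrt u,2\sqrt u]$ is an interval, the density of $\mu$ is $\pi^{-1}h(y)\sqrt{4u-y^2}$, where $h$ is the polynomial part of $V'(z)/\sqrt{z^2-4u}$ at infinity, and
\begin{equation}\label{eq:hodograph}
x=u-\sum_{j=1}^d j\binom{2j}{j}t_{2j}\,u^j .
\end{equation}

\begin{mainresult}[Solution of the hydrodynamic chain]\label{res:chain}
The thermodynamic limits~\eqref{eq:chainvars} all exist and are finite if and only if $K$ is an interval and $h>0$ on $K$. They are then $u^0=u$, $u^k=2$ for $k\ge1$, and
\begin{equation}\label{eq:uneg}
u^{-1}=\frac1{2\pi}\int_0^\pi\frac{d\theta}{h(2\sqrt u\cos\theta)},\qquad
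u^{-k}=\frac1\pi\int_0^\pi\frac{\cos(2(k-1)\theta)\,d\theta}{h(2\sqrt u\cos\theta)}\quad(k\ge2),
\end{equation}
and they solve the chain of~\textup{\cite{BDM}}. If $K$ is an interval on which $h$ has a zero, then $Nw^{-1}_n\to+\infty$.
\end{mainresult}

\noindent See Theorem~\ref{thm:chain} and Proposition~\ref{prop:solves}. We do not compute the $1/N$ correction to $w^0_n$ alone, which is not a variable of the chain.

The paper has the following plan. Section~\ref{sec:finite} contains the identities at finite $n$. Section~\ref{sec:fixed} proves auxiliary estimates for the ensemble with a prescribed number of eigenvalues near each component of $K$. There a monotonicity argument takes the place of off-criticality, and a bilinear identity between matrices of even and odd order gives the variation of the chemical potential. Main Results~\ref{res:theta} and~\ref{res:limit} are proved in Section~\ref{sec:thermo}, and Main Result~\ref{res:chain} in Section~\ref{sec:chain}. A large deviation estimate is deferred to Appendix~\ref{app:conf}.

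\section{Orthogonal ensemble and even Pfaff lattice at finite $n$}\label{sec:finite}

\subsection{Skew-orthogonal polynomials and ensemble observables}

We recall from~\cite{AHvM,Ey} the monic polynomials
\begin{equation}\label{eq:heine}
Q_{2n}(z)=\E_{2n}\prod_i(z-\lambda_i),\qquad
Q_{2n+1}(z)=\E_{2n}\Big[\Big(z+\sum_i\lambda_i\Big)\prod_i(z-\lambda_i)\Big],
\end{equation}
and their normalised versions
\begin{equation}\label{eq:norm}
q_{2n}=\sqrt{2\tau_{2n}/\tau_{2n+2}}\;Q_{2n},\qquad q_{2n+1}=\sqrt{2\tau_{2n}/\tau_{2n+2}}\;Q_{2n+1}.
\end{equation}
For the product $\langle f,g\rangle=\frac12\iint f(y)g(y')\,\mathrm{sgn}(y'-y)\rho(y)\rho(y')\,dy\,dy'$ they satisfy $\langle q_{2i},q_{2j+1}\rangle=\delta_{ij}$ and $\langle q_{2i},q_{2j}\rangle=\langle q_{2i+1},q_{2j+1}\rangle=0$. Since $V$ is even, $q_i$ has the parity of $i$. The Lax matrix is defined by $zq_i=\sum_lL_{il}q_l$, which is~\eqref{eq:rec}. In particular $w^0_n=\sqrt{\tau_{2n+2}\tau_{2n-2}}/\tau_{2n}$.

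\subsection{The string equation}

For $i,j\ge0$ we define the symmetric matrices
\[
G_{ij}=N(L_{2i+1,2j}+L_{2j+1,2i}),\qquad H_{ij}=\frac1N\int_\R q_{2i}\,q_{2j}\,\rho^2\,dy .
\]
The entries of $G$ are exactly the combinations that occur in~\eqref{eq:chainvars}:
\begin{equation}\label{eq:Gw}
G_{nn}=2Nw^{-1}_{n+1},\qquad G_{n+1,n}=N(w^{-2}_{n+1}+w^0_{n+1}),\qquad G_{n+k-1,n}=Nw^{-k}_{n+1}\quad(k\ge3).
\end{equation}
The band structure in part $(ii)$ below is known~\cite{Gh}, and the integration by parts behind it is used in~\cite{AFNvM}.

\begin{theorem}\label{thm:string}
Let $\psi_j(y)=\int_y^\infty q_{2j+1}\rho$. Then
\begin{enumerate}[$(i)$]
\item $G_{ij}=N\int\psi_i\psi_j\,dy$, so that $G$ is positive definite;
\item $H_{ij}=V'(L)_{2i,2j+1}$ for $j\ge i$, so that $H_{ij}=0$ for $|i-j|\ge d$ and $H_{ij}\neq0$ for $|i-j|=d-1$;
\item $HG=I$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $q_{2j+1}\rho$ is odd, $\psi_j$ decays rapidly at both ends, and $\langle f,q_{2j+1}\rangle=\int f\rho\,\psi_j$ for every polynomial $f$. Hence
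\begin{equation}\label{eq:dual}
\int q_{2i}\,\rho\,\psi_j\,dy=\delta_{ij},
\end{equation}
and $L_{2i+1,2j}=\langle zq_{2i+1},q_{2j+1}\rangle=-\int y\,\psi_i'\psi_j\,dy$. Symmetrising and integrating by parts gives $(i)$.

Next, expand the odd polynomial $V'q_{2i}-N^{-1}q_{2i}'=\sum_jc_{ij}\,q_{2j+1}$. Its degree is $2(i+d-1)+1$, and $c_{ij}=V'(L)_{2i,2j+1}$ for $j\ge i$. Multiplying by $\rho$ and integrating from $y$ to $\infty$, we find $q_{2i}\rho=N\sum_jc_{ij}\psi_j$. Integrating this against $q_{2l}\rho$ gives $c_{il}=H_{il}$ by~\eqref{eq:dual}, which proves $(ii)$. Integrating it against $\psi_l$ gives $(iii)$.
\end{proof}

\begin{corollary}\label{cor:gauss}
If $d=1$, then $w^{-k}_n=0$ for all $k\ge3$. If $d\ge2$, then for every $n\ge1$ there are infinitely many $k$ with $w^{-k}_n\ne0$.
\end{corollary}

\begin{proof}
For $d=1$ the matrices $H$ and $G$ are diagonal. Let $d\ge2$, and suppose that column $j$ of $G$ has a last non-zero entry $G_{ij}$. Then $i\ge j$, because $G_{jj}>0$. The entry $(HG)_{i+d-1,j}=H_{i+d-1,i}\,G_{ij}$ is non-zero and off the diagonal, which contradicts $HG=I$.
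\end{proof}

\section{Ensembles with fixed filling numbers}\label{sec:fixed}

As in~\cite{BDE,Sh,BG}, we first fix the number of eigenvalues near each component of $K$ and sum over these numbers afterwards. Let $A=A_1\cup\dots\cup A_r$ be a union of disjoint compact intervals, listed from left to right, with convex hull $[y_0,y_0+D]$. Take a positive continuous weight on $A$ in place of $\rho$. For a \emph{filling} $\mm\in\Z^r$, let $Z_\mm$ be the integral~\eqref{eq:tau} over the configurations in $A$ with $m_j$ eigenvalues in $A_j$; it is zero if some $m_j<0$. We write $\E_\mm$ for the expectation, and $\E^f_\mm$ for the expectation after the weight is multiplied by $e^f$. We put $|\mm|=\sum_jm_j$ and denote the unit vectors by $\ee_j$. The ensemble on $A$ with free filling has partition function $Z_m=\sum_{|\mm|=m}Z_\mm$ and expectation $\E_{m,A}$.

Linear statistics are related to the counting function $\cN(y)=\#\{i:\lambda_i>y\}$ by
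\begin{equation}\label{eq:parts}
X(f):=\sum_if(\lambda_i)=|\mm|\,f(y_0)+\int_{y_0}^{y_0+D}f'(y)\,\cN(y)\,dy ,
\end{equation}
where a Lipschitz function on $A$ is extended linearly across the gaps.

\subsection{Monotonicity}

We use the Holley--Preston inequality~\cite{Pr,KR}. If two probability densities on $\R^m$ satisfy
\[
p(\lambda)\,\tilde p(\lambda')\le p(\lambda\wedge\lambda')\,\tilde p(\lambda\vee\lambda')\qquad\text{for all }\lambda,\lambda',
\]
then every bounded coordinatewise non-decreasing function has a mean under $\tilde p$ at least as large as under $p$. The function $(\lambda_j-\lambda_i)_+$ is log-supermodular, and hence so is $\prod_{i<j}(\lambda_j-\lambda_i)_+$, as observed in~\cite{BKM}. Consequently the ordered eigenvalues increase stochastically when the weight is multiplied by a non-negative non-decreasing function, or when some $\lambda_i$ are assigned to intervals $A_j$ further to the right. They decrease when the weight is multiplied by a non-increasing function. The next proof conditions on an extreme eigenvalue; a comparison of this type also appears in~\cite[Lemma 2.3.2]{LG}.

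\begin{lemma}\label{lem:mono}
For every weight, filling $\mm\ge0$, index $j$, point $y\in\R$ and real Lipschitz function $f$ on $A$,
\begin{enumerate}[$(i)$]
\item $0\le\E_{\mm+\ee_j}\cN(y)-\E_\mm\cN(y)\le1$;
\item $|\E^f_\mm\cN(y)-\E_\mm\cN(y)|\le1+D\Lip f$;
\item $\log\E_\mm\exp\big(X(f)-\E_\mm X(f)\big)\le D\Lip f\,(1+D\Lip f)$.
\end{enumerate}
The same bounds hold with free filling, $\mm$ and $\mm+\ee_j$ being replaced by $m$ and $m+1$.
\end{lemma}

\begin{proof}
Let $n_\pm$ be the mean of $\cN(y)$ for the filling $\mm$ and the weight multiplied by $e^{\pm\lambda/D}$. For the filling $\mm+\ee_1$, condition on the smallest eigenvalue $y_-$. The others form the ensemble with filling $\mm$ and weight multiplied by $(\lambda-y_-)_+$. As $(\lambda-y_-)_+e^{-\lambda/D}$ is non-decreasing on $A$, we get $n_+\le\E_{\mm+\ee_1}\cN(y)$. Conditioning on the largest eigenvalue gives in the same way $\E_{\mm+\ee_r}\cN(y)\le n_-+1$. Since $\E_{\mm+\ee_j}\cN(y)$ is non-decreasing in $j$,
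\[
n_-\le\E_\mm\cN(y)\le n_+\le\E_{\mm+\ee_j}\cN(y)\le n_-+1 .
\]
This proves $(i)$. If $\Lip f\le1/D$, then $\E^f_\mm\cN(y)$ also lies in $[n_-,n_+]$, an interval of length at most one. The weight is arbitrary, so we can apply this $\lceil D\Lip f\rceil$ times to obtain $(ii)$. The left side of $(iii)$ equals $\int_0^1(\E^{\epsilon f}_\mm-\E_\mm)X(f)\,d\epsilon$, so $(iii)$ follows from $(ii)$ and~\eqref{eq:parts}. The proof for free filling is identical.
\end{proof}

\subsection{Response to a change of weight and filling}

We shall apply the following setting both to the whole of $K$ and to a single component in the field of the others.

\begin{definition}\label{def:adm}
Let $V$ be real-analytic near $A$, and let $\mu\ge0$ be a finite measure on $A$, possibly zero, with continuous logarithmic potential. Suppose that the function $\Phi$ in~\eqref{eq:Phi} attains its minimum over $A$ exactly on a set $K=K_1\cup\dots\cup K_r$ containing the support of $\mu$, where $K_j$ is an interval (a cut) or a point in the interior of $A_j$. A sequence of weights $e^{-NV_N}$ and fillings $\mm\ge0$ is \emph{admissible} if $N\to\infty$, $m_j/N\to\mu(A_j)$ for all $j$, and the real-analytic functions $V_N$ converge to $V$ uniformly on a complex neighbourhood of $A$.
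\end{definition}

Admissibility is preserved by bounded changes of $\mm$ and of $NV_N$. Along an admissible sequence,
\begin{equation}\label{eq:conf}
\begin{gathered}
N^{-1}\E_\mm X(f)\to\textstyle\int f\,d\mu\quad\text{for continuous }f,\\
\text{the one-point density is }O(e^{-cN})\text{ on each closed subset of }A\setminus K;
\end{gathered}
\end{equation}
see Appendix~\ref{app:conf}. The next lemma rests on the loop equation, as in~\cite{Jo}. At a critical point of $\mu$ this equation has spurious singular solutions, and Lemma~\ref{lem:mono} excludes them.

\begin{lemma}\label{lem:resp}
Consider an admissible sequence, a real-analytic function $f$ on $A$, and $\kk\in\Z^r$ with $\mm+\kk\ge0$. There is a unique signed measure $\nu=\nu_{\kk,f}$ on $K$ such that $\nu(K_j)=k_j$ for all $j$ and, on each cut $[a,b]$,
\begin{itemize}
\item $\nu$ has a density equal to an analytic function divided by $\sqrt{(y-a)(b-y)}$;
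\item $f(y)+\int\log|y-y'|\,d\nu(y')$ is constant.
\end{itemize}
Moreover, $\E^f_{\mm+\kk}X(g)-\E_\mm X(g)\to\int g\,d\nu$ for every Lipschitz function $g$.
\end{lemma}

\begin{proof}
The difference of two such measures has no atoms, zero mass and zero logarithmic energy, so it vanishes. By Lemma~\ref{lem:mono}, the functions $\sigma_N=\E^f_{\mm+\kk}\cN-\E_\mm\cN$ are uniformly bounded. Let $\sigma$ be a weak-$*$ limit point in $L^\infty$, and let $\nu$ be the distribution $-\sigma'$. By~\eqref{eq:parts}, it suffices to show that $\nu$ is a measure with the stated properties. By~\eqref{eq:conf}, $\sigma(y)=\sum_{j:K_j>y}k_j$ for $y\notin K$. So $\nu$ is supported on $K$, has mass $k_j$ on $K_j$, and is a point mass there if $K_j$ is a point.

For $z\notin\R$ put $R(z)=\sum_i(z-\lambda_i)^{-1}$. Integration by parts gives
\begin{equation}\label{eq:loop}
\E^f_{\mm+\kk}\Big[\frac12R(z)^2-\frac12R'(z)+\sum_i\frac{f'(\lambda_i)-NV_N'(\lambda_i)}{z-\lambda_i}\Big]=o(1),
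\end{equation}
the boundary terms being exponentially small by~\eqref{eq:conf}. The variance of $R(z)$ is bounded, by Lemma~\ref{lem:mono}$(iii)$. Let $W(z)=\int(z-y)^{-1}d\mu(y)$, $S(z)=\int(z-y)^{-1}d\nu(y)$ and $Y=V'-W$. Dividing~\eqref{eq:loop} by $N^2$ gives the first equation below. Subtracting~\eqref{eq:loop} for $f=0$, $\kk=0$, and dividing by $N$, gives the second:
\[
\frac12W(z)^2=\int\frac{V'(y)\,d\mu(y)}{z-y},\qquad
W(z)S(z)=\int\frac{V'(y)\,d\nu(y)}{z-y}-\int\frac{f'(y)\,d\mu(y)}{z-y}.
\]
Replacing $V'(y)$ and $f'(y)$ by $V'(z)$ and $f'(z)$ changes the integrals by functions holomorphic near $A$. Hence $Y^2$ and $Y(S+f')$ extend holomorphically to a neighbourhood of $A$.

Let $K_j=[a,b]$ be a cut. Since $Y^2$ is holomorphic, $Y$ has continuous boundary values $Y_\pm$ on $K_j$, and $Y_++Y_-=2\Phi'=0$ there. So $Y\sqrt{(z-a)(z-b)}$ is holomorphic near $K_j$. It is not identically zero, because $Y=\Phi'$ on $A_j\setminus K_j$. It follows that
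\[
S(z)+f'(z)=\frac{P(z)}{\sqrt{(z-a)(z-b)}},
\]
where $P$ is meromorphic near $K_j$, real on the real axis, and has no poles off $K_j$. In the upper half-plane $S$ has the primitive
\[
|\kk|\log(z-y_0)-\int_{y_0}^{y_0+D}\frac{\sigma(y)\,dy}{z-y},
\]
whose imaginary part is bounded because $\sigma$ is. Suppose that $P$ has a pole at $c\in K_j$. If $c$ is an endpoint or the pole is multiple, the leading term of the primitive is a negative power of $z-c$. If the pole is simple and interior, the leading term is a non-zero real multiple of $\mathrm{i}\log(z-c)$. In both cases the imaginary part is unbounded, a contradiction. Thus $P$ is holomorphic. On $K_j$, therefore, $\nu$ has the density $P(y)/(\pi\sqrt{(y-a)(b-y)})$, and $\re S_\pm+f'=0$. These are the two required properties.
\end{proof}

By uniqueness $\nu_{\kk,f}$ is linear in $(\kk,f)$, and it depends on the ensemble only through $K$. We set
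\begin{equation}\label{eq:Gamma}
\omega_j=\nu_{\ee_j,0},\qquad \cC(f,g)=\int g\,d\nu_{0,f},\qquad
\Gamma_{ij}=\iint\log|y-y'|\,d\omega_i(y)\,d\omega_j(y'),
\end{equation}
with the convention $\Gamma_{ii}=0$ when $K_i$ is a point. Apart from this case, $\Gamma_{ij}$ is the value of $\int\log|y-y'|\,d\omega_j(y')$ on $K_i$. The form $\cC$ is symmetric, since $\cC(f,g)=-\iint\log|y-y'|\,d\nu_{0,f}\,d\nu_{0,g}$. Applying Lemma~\ref{lem:resp} to $\epsilon f$ and integrating over $\epsilon\in[0,1]$, we obtain by bounded convergence
\begin{equation}\label{eq:laplace}
\log\E_{\mm+\kk}\exp\big(X(f)-\E_\mm X(f)\big)\to\sum_jk_j\int f\,d\omega_j+\frac12\,\cC(f,f).
\end{equation}
If $K=[c-2\gamma,c+2\gamma]$ with $\gamma>0$, then $\omega_1$ is the arcsine law. The expansion $\log|2\cos\theta-2\cos\theta'|=-2\sum_{k\ge1}k^{-1}\cos k\theta\cos k\theta'$ then gives
\begin{equation}\label{eq:cheb}
\cC(f,g)=2\sum_{k\ge1}kf_kg_k,\qquad\text{where } f(c+2\gamma\cos\theta)=f_0+2\sum_{k\ge1}f_k\cos k\theta .
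\end{equation}

\subsection{Variation of the chemical potential}

We now compute the second differences of $\log Z_\mm$, starting with one component.

\begin{lemma}\label{lem:cap}
Let $r=1$ and $K=[c-2\gamma,c+2\gamma]$ with $\gamma\ge0$. Along an admissible sequence with $m\ge1$,
\[
\varrho_m:=Z_{m+1}Z_{m-1}/Z_m^2\to\gamma .
\]
\end{lemma}

\begin{proof}
All expectations in this proof refer to the ensemble on $A$.

\emph{Upper bound.} Fix $c_\pm=c\pm\delta$ with $\delta>2\gamma$. By~\eqref{eq:conf}, shrinking $A$ changes the partition functions by factors $1+o(1)$, so we may assume $A\subset(c_-,c_+)$. Write $\E$ for $\E_{m-1}$, $\varpi$ for the measure $e^{-NV_N}dy$ on $A$, and $F_y=\prod_i(\lambda_i-y)_+$, $\tilde F_y=\prod_i(y-\lambda_i)_+$. Integrating over the extreme eigenvalues last, we have
\[
\frac{Z_{m+1}}{Z_{m-1}}=\iint(y'-y)_+\,\E[F_y\tilde F_{y'}]\,d\varpi(y)\,d\varpi(y'),\qquad
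\frac{Z_m}{Z_{m-1}}=\int\E[F_y]\,d\varpi(y)=\int\E[\tilde F_{y'}]\,d\varpi(y').
\]
The function $(\lambda-y)_+/(\lambda-c_-)$ is non-decreasing on $A$, and $\tilde F_{y'}$ is non-increasing in the eigenvalues. The Holley--Preston inequality therefore gives the first inequality in
\[
\frac{\E[F_y\tilde F_{y'}]}{\E F_y\,\E\tilde F_{y'}}\le
\frac{\E[F_{c_-}\tilde F_{y'}]}{\E F_{c_-}\,\E\tilde F_{y'}}\le
\frac{\E[F_{c_-}\tilde F_{c_+}]}{\E F_{c_-}\,\E\tilde F_{c_+}},
\]
for $y,y'$ in the interior of $A$, and the second is its mirror image. By~\eqref{eq:laplace},
\[
\limsup\varrho_m\le2\delta\,\exp\cC\big(\log(\cdot-c_-),\log(c_+-\cdot)\big).
\]
If $\gamma=0$, then $\cC=0$, and letting $\delta\to0$ finishes the proof. If $\gamma>0$, write $\delta=\gamma(\zeta+\zeta^{-1})$ with $\zeta>1$. By~\eqref{eq:cheb} the right side is $2\delta(1+\zeta^{-2})^{-2}$. Letting $\zeta\to1$ gives $\limsup\varrho_m\le\gamma$.

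\emph{Lower bound.} Let $p_k=\sum_i\lambda_i^k$. We claim the exact identity
\begin{equation}\label{eq:hirota}
2\varrho_m\varrho_{m+1}=\Var_{m+1}p_1+\Var_mp_1+(\E_{m+1}p_1-\E_mp_1)^2-(\E_{m+1}p_2-\E_mp_2).
\end{equation}
It is the first bilinear equation of the charged BKP hierarchy (cf.~\cite{vdL}), and can be checked as follows. Let $[j_1,\dots,j_k]$ be the integral of $\det(\lambda_i^{j_l})$ against $\varpi^{\otimes k}$ over $\lambda_1<\dots<\lambda_k$. By de Bruijn's formula~\cite{dB}, it is the Pfaffian of the submatrix with indices $j_1,\dots,j_k$ of a fixed skew-symmetric matrix, one extra index being appended when $k$ is odd. For $I=(0,\dots,m-2)$ and $(i,j,l)=(m-1,m,m+1)$, the four-term Pfaffian identities~\cite{Kn} read, for either parity of $m$,
\[
[I,i,j,l]\,[I]=[I,j,l]\,[I,i]-[I,i,l]\,[I,j]+[I,i,j]\,[I,l].
\]
Divide by $Z_mZ_{m+1}$ and use the bialternant formula for Schur polynomials. This yields
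\[
\varrho_m\varrho_{m+1}=\tfrac12\E_{m+1}(p_1^2-p_2)-\E_{m+1}p_1\,\E_mp_1+\tfrac12\E_m(p_1^2+p_2),
\]
which is~\eqref{eq:hirota}.

By Lemma~\ref{lem:resp}, \eqref{eq:laplace} and~\eqref{eq:cheb}, the right side of~\eqref{eq:hirota} tends to $2\gamma^2+2\gamma^2+c^2-(c^2+2\gamma^2)$. So $\varrho_m\varrho_{m+1}\to\gamma^2$. Both factors have upper limit at most $\gamma$, hence both tend to $\gamma$.
\end{proof}

\begin{proposition}\label{prop:second}
Along an admissible sequence,
\begin{equation}\label{eq:second}
\frac{Z_{\mm+\ee_i+\ee_j}\,Z_\mm}{Z_{\mm+\ee_i}\,Z_{\mm+\ee_j}}\to
\begin{cases}0&\text{if $i=j$ and $K_i$ is a point},\\ e^{\Gamma_{ij}}&\text{otherwise}.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The eigenvalues outside $A_i$ create on $A_i$ the field $\varphi(y)=\sum_{\lambda_l\notin A_i}\log|y-\lambda_l|$. It extends holomorphically to a small complex neighbourhood $\Omega$ of $A_i$. Put $\bar\varphi=\E_\mm\varphi$, and let $\hat Z_k$ and $\hat\E_k$ refer to $k$ eigenvalues in $A_i$ with weight $e^{-NV_N+\bar\varphi}$. For $k=m_i+O(1)$ this is an admissible sequence with one component, measure $\mu|_{A_i}$ and the same function $\Phi$. Let $\hat\omega$ be the arcsine law of $K_i$, or the unit mass if $K_i$ is a point, and let $4\gamma$ be the length of $K_i$.

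Let $\mm'$ be $\mm$ or $\mm+\ee_j$, and $k=m'_i$. Conditioning on the eigenvalues outside $A_i$ gives
\[
\frac{Z_{\mm'+\ee_i}}{Z_{\mm'}}=\frac{\hat Z_{k+1}}{\hat Z_k}\;\E_{\mm'}\,e^{J_N(\varphi-\bar\varphi)},\qquad
J_N(f)=\int_0^1\big(\hat\E^{\epsilon f}_{k+1}-\hat\E^{\epsilon f}_k\big)X(f)\,d\epsilon .
\]
We use three facts. First, $|J_N(f)|\le C\sup_\Omega|f|$, by Lemma~\ref{lem:mono}$(i)$ and~\eqref{eq:parts}. Second, $J_N(f)\to\int f\,d\hat\omega$ uniformly on sets where $\sup_\Omega|f|$ is bounded. Indeed, a bounded sequence $f_N$ has a subsequence converging in $C^1(A_i)$, the factors $e^{\epsilon f_N}$ preserve admissibility, and Lemma~\ref{lem:resp} applies. Third, $\sup_\Omega|\varphi-\bar\varphi|$ has bounded exponential moments of every order under $\E_{\mm'}$. This follows from Cauchy's formula and Jensen's inequality, because Lemma~\ref{lem:mono}$(i)$ and $(iii)$ apply uniformly to the real and imaginary parts of $\varphi$ on a contour around $\Omega$.

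We may therefore replace $J_N(\varphi-\bar\varphi)$ by $\int(\varphi-\bar\varphi)\,d\hat\omega=X(F)-\E_\mm X(F)$, with an error $o(1)$ in the expectation. Here $F(y)=\int\log|y-y'|\,d\hat\omega(y')$ on $A\setminus A_i$ and $F=0$ on $A_i$. By~\eqref{eq:laplace} and Lemma~\ref{lem:cap}, the left side of~\eqref{eq:second} tends to $\exp\int F\,d\omega_j$ if $i\ne j$, and to $\gamma\exp\int F\,d\omega_j$ if $i=j$. This is zero in the first case of~\eqref{eq:second}. Otherwise it equals $\exp\iint\log|y-y'|\,d\hat\omega\,d\omega_j$, since $\omega_j(K_i)=\delta_{ij}$ and the potential of $\hat\omega$ is $\log\gamma$ on $K_i$ when $K_i$ is a cut. The double integral is the value of the potential of $\omega_j$ on $K_i$, which is $\Gamma_{ij}$.
\end{proof}

\section{Thermodynamic limit of the orthogonal ensemble}\label{sec:thermo}

We return to the potential~\eqref{eq:V} and the set $K$ of~\eqref{eq:Phi}. We fix a symmetric union $A$ of disjoint compact intervals $A_j$, each containing $K_j$ in its interior.

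\subsection{Limit points of the Lax matrix}

Using the measures of Lemma~\ref{lem:resp}, we set
\[
U_j(z)=\int\log(z-y)\,d\omega_j(y),\qquad \beta_j=\int y\,d\omega_j(y),\qquad
\Xi(z)=\int\log(z-y)\,d\nu_{0,\mathrm{id}}(y),
\]
where $\mathrm{id}(y)=y$. On $\mathbb C\setminus K$ the function $\Xi$ is single-valued, and $\UU=(U_j)$ is defined modulo $2\pi\mathrm{i}\,\Z^r$. At infinity, $\Xi=O(1/z)$ and $U_j=\log z+O(1/z)$. Let $\mathcal L$ be the set of $\kk\in\Z^r$ with $k_j\in\{0,1\}$ whenever $K_j$ is a point.

\begin{definition}\label{def:theta}
Let $\eeta\in[0,\infty)^r$, with $\eta_j>0$ for each cut. For $s\in\Z$ and $\vv\in\mathbb C^r$ put
\[
\Theta_s(\vv)=\sum_{\kk\in\mathcal L,\ |\kk|=s}\eeta^\kk\exp\Big(\frac12\,\kk\cdot\Gamma\kk+\kk\cdot\vv\Big),\qquad
\Theta_s'=\sum_j\beta_j\,\partial_{v_j}\Theta_s ,
\]
where $\eeta^\kk=\prod_j\eta_j^{k_j}$ and $0^0=1$. For $j\in\Z$ put
\begin{equation}\label{eq:chi}
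\chi_{2j}(z)=\frac{\Theta_{2j}(\UU(z))}{\sqrt{\Theta_{2j}(0)\,\Theta_{2j+2}(0)}},\qquad
\frac{\chi_{2j+1}(z)}{\chi_{2j}(z)}=z+\Xi(z)+\frac{\Theta_{2j}'(\UU(z))}{\Theta_{2j}(\UU(z))}-\frac{\Theta_{2j}'(0)}{\Theta_{2j}(0)} .
\end{equation}
The matrix $L^{\eeta}=(L^{\eeta}_{il})_{i,l\in\Z}$ is defined by the identities $z\chi_i=\sum_{l\le i+1}L^{\eeta}_{il}\,\chi_l$ between Laurent series at infinity, with $L^{\eeta}_{il}=0$ for $l>i+1$.
\end{definition}

The theta sums converge, since by positivity of the logarithmic energy $\Gamma$ is negative definite on the vectors supported on the cuts with $|\kk|=0$. The series of $\chi_l$ starts with a positive multiple of $z^l$, so $L^{\eeta}$ is well defined. It does not change when $\eeta$ is multiplied by a positive constant.

We first sum over the fillings. The order $m$ may have either parity here.

\begin{proposition}\label{prop:sum}
Let $m/N\to2x$. There are a subsequence, fillings $\mm$ with $|\mm|=m$, numbers $\kappa=\kappa_N>0$ and a vector $\eeta$ as above such that, for all $s\in\Z$ and all real-analytic $f$ on $A$,
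\begin{equation}\label{eq:sum}
\frac{Z_{m+s}}{\kappa^sZ_\mm}\;\E_{m+s,A}\exp\big(X(f)-\E_\mm X(f)\big)\to e^{\cC(f,f)/2}\;\Theta_s\Big(\int f\,d\omega_1,\dots,\int f\,d\omega_r\Big).
\end{equation}
The left side is bounded uniformly when $\sup|f|+\Lip f$ is bounded. Under $\E_{m+s,A}$, the filling minus $\mm$ converges in law, to the distribution whose weights are the terms of $\Theta_s(0)$.
\end{proposition}

\begin{proof}
Start with a most probable filling $\mm$ of order $m$. It is admissible, by the law of large numbers recalled in Appendix~\ref{app:conf}. Fix a cut $K_i$ and put
\[
\kappa=Z_{\mm+\ee_i}/Z_\mm,\qquad c_N(\kk)=Z_{\mm+\kk}/(\kappa^{|\kk|}Z_\mm).
\]
By maximality $c_N(\pm(\ee_j-\ee_i))\le1$. Proposition~\ref{prop:second} then shows that the numbers $c_N(\pm\ee_j)$ are bounded, and we pass to a subsequence along which they converge to limits $c(\pm\ee_j)$. By the same proposition, the product $c(\ee_j)c(-\ee_j)$ is positive for a cut and zero for a point.

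For each point $K_j$ with $c(-\ee_j)>0$, replace $\mm$ by $\mm-\ee_j+\ee_i$, and update $\kappa$ and $c_N$. This makes $c(\ee_j)$ finite and positive, and therefore $c(-\ee_j)=0$. The limits for the other indices change by finite positive factors. We have thus arranged that $c(-\ee_j)=0$ at every point. Set $\eta_j=c(\ee_j)e^{-\Gamma_{jj}/2}$. Moving from $0$ to $\kk$ by monotone unit steps and using~\eqref{eq:second}, we find
\begin{equation}\label{eq:weights}
c_N(\kk)\to\eeta^\kk e^{\kk\cdot\Gamma\kk/2}\quad(\kk\in\mathcal L),\qquad c_N(\kk)\to0\quad(\kk\notin\mathcal L).
\end{equation}

The filling numbers are Lipschitz linear statistics on $A$. By Lemma~\ref{lem:mono} with free filling, they have bounded variances, and their means for the orders $m$ and $m+s$ differ by $O(1)$. An integer vector with bounded variance has its most probable value at a bounded distance from its mean. Hence the filling minus $\mm$ is tight under $\E_{m+s,A}$. With~\eqref{eq:weights}, this proves the last assertion, and~\eqref{eq:sum} for $f=0$.

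In particular the probability of $\mm$ stays bounded below. Lemma~\ref{lem:mono}$(i)$ and $(iii)$ then give $\E_{m+s,A}X(f)-\E_\mm X(f)=O(1)$, and the stated uniform bound. Applied to $2f$, this bound and the Cauchy--Schwarz inequality show that the fillings far from $\mm$ contribute uniformly little to~\eqref{eq:sum}. The remaining terms converge by~\eqref{eq:laplace} and~\eqref{eq:weights}.
\end{proof}

\begin{remark}\label{rem:base}
If all components of $K$ are cuts, then $\mm$ can be any filling of order $m$ at a bounded distance from the mean filling. Indeed, by~\eqref{eq:second} the numbers $c_N(\ee_j)$ remain bounded above and below.
\end{remark}

\begin{theorem}\label{thm:theta}
Every thermodynamic sequence has a subsequence along which $L_{2n+i,2n+l}\to L^{\eeta}_{il}$ for all $i,l\in\Z$, where $\eeta$ is given by Proposition~\ref{prop:sum} with $m=2n$.
\end{theorem}

\begin{proof}
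The coefficient of $Q_{2n+l}$ in the expansion of $zQ_{2n+i}$ is found by triangular elimination. It is a fixed polynomial in a bounded number of leading coefficients of $Q_{2n+l},\dots,Q_{2n+i+1}$. By~\eqref{eq:heine} and~\eqref{eq:outlier}, these coefficients are at most polynomially large in $N$, and they change by $O(e^{-cN})$ when the eigenvalues are restricted to $A$. Likewise $\tau_{m+s}/Z_{m+s}\to1$. So we may use $\E_{m+s,A}$ and $Z_{m+s}$ in~\eqref{eq:heine} and~\eqref{eq:norm}.

Let $f_z(y)=\log(1-y/z)$, and apply Proposition~\ref{prop:sum} to $f=f_z+\epsilon\,\mathrm{id}$. The left side of~\eqref{eq:sum} is holomorphic and uniformly bounded for $(1/z,\epsilon)$ in a small polydisc about the origin. It converges at real points, hence locally uniformly. With $C_N(z)=z^{2n}\exp(\E_\mm X(f_z)+\frac12\cC(f_z,f_z))$, the case $\epsilon=0$ gives
\[
\frac{Q_{2n+2j}(z)}{C_N(z)}\to\frac{\Theta_{2j}(\UU(z))}{\Theta_{2j}(0)},\qquad
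\frac{Z_{m+2j+2}}{\kappa^2Z_{m+2j}}\to\frac{\Theta_{2j+2}(0)}{\Theta_{2j}(0)} .
\]
By symmetry $\E_{m+2j,A}X(\mathrm{id})=0$. Hence~\eqref{eq:heine} gives
\[
\frac{Q_{2n+2j+1}(z)}{Q_{2n+2j}(z)}=z+\partial_\epsilon\log\frac{\E_{m+2j,A}\,e^{X(f_z+\epsilon\,\mathrm{id})}}{\E_{m+2j,A}\,e^{X(\epsilon\,\mathrm{id})}}\bigg|_{\epsilon=0}.
\]
Since $\cC(\mathrm{id},f_z)=\Xi(z)$, this converges to the second expression in~\eqref{eq:chi}. Altogether,
\[
z^{-l}\,\frac{\kappa\,q_{2n+l}(z)}{\sqrt2\,C_N(z)}\to z^{-l}\chi_l(z)
\]
uniformly near infinity, for each $l$. So all Laurent coefficients converge. The common factor $\kappa/(\sqrt2C_N)$ does not affect the relations $zq_i=\sum_lL_{il}q_l$, and triangular elimination gives the claim.
\end{proof}

\begin{remark}
The evenness of $V$ was used only to centre the trace. Theorem~\ref{thm:theta} therefore holds with odd couplings too, if $\sum_i\lambda_i$ in~\eqref{eq:heine} is replaced by $\sum_i\lambda_i-\E_{2n}\sum_i\lambda_i$. This adds a multiple of $Q_{2n}$ to $Q_{2n+1}$ and preserves skew-orthogonality.
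\end{remark}

\subsection{One and two cuts}

Let $K=\{y:a\le|y|\le b\}$ with $0\le a<b$, and $u=(b^2-a^2)/4$. For $z\notin K$ define $\xi$, with $|\xi|>1$, by
\begin{equation}\label{eq:xi}
z^2-a^2=u\,(\xi+1)^2/\xi,\qquad\text{equivalently}\qquad z^2-b^2=u\,(\xi-1)^2/\xi .
\end{equation}

\begin{theorem}\label{thm:two}
For this set $K$, the functions~\eqref{eq:chi} that arise in Theorem~\ref{thm:theta} satisfy
\begin{equation}\label{eq:phi}
\chi_{l+2}=\xi\,\chi_l,\qquad \frac{\chi_{2j+1}}{\chi_{2j}}=z\sqrt{\frac{z^2-b^2}{z^2-a^2}}=z\,\frac{\xi-1}{\xi+1}.
\end{equation}
The limits~\eqref{eq:limits} hold along every thermodynamic sequence.
\end{theorem}

\begin{proof}
Let $a>0$. By symmetry the mean filling is $(n,n)$. By Remark~\ref{rem:base} we may take $\mm=(n,n)$, and then $\eta_1=\eta_2=:\eta$. (Another choice of $\mm$ multiplies all $\chi_l$ by a common factor.) Also $\Gamma_{11}=\Gamma_{22}$ and $\beta_1=-\beta_2$. The measure $(\omega_1+\omega_2)/2$ is the unweighted equilibrium measure of $K$, whose Green function is $\frac12\log|\xi|$. So $e^{U_1+U_2}=u\xi$ and $e^{\Gamma_{11}+\Gamma_{12}}=u$. Writing $\kk=(j-k,j+k)$, we get
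\begin{equation}\label{eq:theta2}
\Theta_{2j}(\vv)=\eta^{2j}u^{j^2}e^{j(v_1+v_2)}\,\vartheta(v_2-v_1),\qquad
\vartheta(v)=\sum_{k\in\Z}e^{-Tk^2+kv},\qquad T=\Gamma_{12}-\Gamma_{11}>0 .
\end{equation}
Hence $\chi_{2j+2}=\xi\chi_{2j}$. With $U=U_2-U_1$, the ratio $\chi_{2j+1}/\chi_{2j}$ equals, for every $j$,
\[
\phi(z)=z+\Xi(z)+2\beta_2\,\frac{\vartheta'(U(z))}{\vartheta(U(z))}=z+O(1/z).
\]

We identify $\phi$ from its singularities and boundary values. We have $\re U=T$ on $K_1$ and $\re U=-T$ on $K_2$, so $|\re U|<T$ off $K$. The function $U'(z)\sqrt{(z^2-a^2)(z^2-b^2)}$ is entire and bounded, hence constant. So along each cut $|\im U_\pm|$ increases strictly, from $0$ at the outer edge to $\pi$ at the inner edge. By Jacobi's triple product, the zeros of $\vartheta$ are simple and form the set $T+\pi\mathrm{i}+2T\Z+2\pi\mathrm{i}\Z$. Therefore $\phi$ is holomorphic off $K$ and continuous up to each side of $K$, except at $\pm a$, where it is $O(|z\mp a|^{-1/2})$.

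The function $y+\re\Xi(y)$ is constant on each cut. Integrating it against $\omega_j$ shows that its value on $K_j$ is $\beta_j$, because $\int\re\Xi\,d\omega_j=\int\re U_j\,d\nu_{0,\mathrm{id}}=0$. The identity $\vartheta(-2T-v)=e^{T+v}\vartheta(v)$ and the evenness of $\vartheta$ give $\re(\vartheta'/\vartheta)=\pm\frac12$ on the lines $\re v=\pm T$. Thus $\re\phi_\pm=0$, that is, $\phi_+=-\phi_-$, on both cuts. It follows that $\phi(z)\sqrt{(z^2-a^2)/(z^2-b^2)}$ has no jump and only removable singularities. It is $z+O(1/z)$ at infinity, so it equals $z$.

For $a=0$ we have $\Theta_{2j}(v)=\eta^{2j}u^{j^2}e^{2jv}$, $e^{2U_1}=u\xi$ and $\beta_1=0$. Then $\phi=z+\Xi$ is imaginary on $K$, and so equals $\sqrt{z^2-b^2}$. This proves~\eqref{eq:phi} in both cases. By~\eqref{eq:xi} and~\eqref{eq:phi},
\[
z\chi_{2j}=\frac{\xi+1}{\xi-1}\,\chi_{2j+1},\qquad
z\chi_{2j+1}=\Big(u\,(\xi-\xi^{-1})+a^2\,\frac{\xi-1}{\xi+1}\Big)\chi_{2j}.
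\]
Expand in powers of $\xi^{-1}$, use $\xi^{-k}\chi_l=\chi_{l-2k}$, and compare with~\eqref{eq:rec}. This gives the values~\eqref{eq:limits}. They do not depend on the subsequence, so the whole sequence converges.
\end{proof}

\subsection{Three or more components}

\begin{theorem}\label{thm:three}
If every $w^\ell_n$ has a thermodynamic limit, then $K$ has no isolated points and at most two cuts.
\end{theorem}

\begin{proof}
The limits are the same along all thermodynamic sequences, since two sequences can be interleaved. So every matrix $L^{\eeta}$ that arises in Theorem~\ref{thm:theta} satisfies $L^{\eeta}_{i+2,l+2}=L^{\eeta}_{il}$. We claim that
\begin{equation}\label{eq:bloch}
\chi_{l+2}=\Lambda\chi_l\quad\text{for all }l,\qquad\text{where }\Lambda=\chi_2/\chi_0 .
\end{equation}
The series $\delta_l=\Lambda^{-1}\chi_{l+2}-\chi_l=O(z^l)$ satisfy $z\delta_i=\sum_lL^{\eeta}_{il}\delta_l$ and $\delta_0=0$. If they are not all zero, let $p\ge0$ be minimal such that the coefficient $d_l$ of $z^{l-p}$ in $\delta_l$ is non-zero for some $l$. Then $d_l=L^{\eeta}_{l,l+1}d_{l+1}$ for all $l$, with $L^{\eeta}_{l,l+1}>0$ and $d_0=0$. This is a contradiction, and~\eqref{eq:bloch} follows.

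The unweighted equilibrium measure of $\Sigma$ is $\sum_j\alpha_j\omega_j$, where $\sum_j\alpha_j=1$, $\alpha_j>0$ for cuts and $\alpha_j=0$ for points. Let $\gamma$ be the capacity of $\Sigma$. Then $(\Gamma\boldsymbol\alpha)_j=\log\gamma+\mathfrak g_j$, where $\mathfrak g_j$ is the value on $K_j$ of the Green function of $\Sigma$. It is zero for cuts and positive for points. Substitute $\kk=s\boldsymbol\alpha+\kk'$ in the definition of $\Theta_s$. For each choice of the $k_j$ at the points, a Gaussian sum over a shifted lattice remains, and it is bounded above and below uniformly in $s$. Hence, for fixed real $\vv$ and $s\to\pm\infty$,
\begin{equation}\label{eq:growth}
\log\Theta_s(\vv)=\frac{s^2}2\log\gamma+s\sum_{\text{cuts}}\alpha_j(v_j+\log\eta_j)+\max(s,0)\sum_{j:\,\eta_j>0}\mathfrak g_j+O(1).
\end{equation}

\emph{Cuts.} For real $z>\max K$, equations~\eqref{eq:chi}, \eqref{eq:bloch} and~\eqref{eq:growth} give $\Lambda(z)=\gamma^{-2}\exp(2\boldsymbol\alpha\cdot\UU(z))$. But $\Lambda=\chi_2/\chi_0$ is single-valued and meromorphic on $\mathbb C\setminus K$. Continuing around $K_j$, we find $2\alpha_j\in\Z$. So there are at most two cuts.

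\emph{Points.} The entry $L^{\eeta}_{2j-1,2j}=\sqrt{\Theta_{2j+2}(0)\Theta_{2j-2}(0)}/\Theta_{2j}(0)$ does not depend on $j$. So $\log\Theta_{2j}(0)$ is a polynomial in $j$ of degree at most two, and~\eqref{eq:growth} forces $\eta_i=0$ at every point $K_i$. Suppose that such a point exists. Proposition~\ref{prop:sum} and~\eqref{eq:outlier} then show that, along every thermodynamic sequence, the number of eigenvalues in $A_i$ concentrates on one and the same integer for the orders $2n$ and $2n+2$. Consequently there is $\delta>0$ such that the two medians agree whenever $N\ge1/\delta$ and $|n/N-x|\le2\delta$; otherwise the exceptions would form a thermodynamic sequence. The median is thus independent of $n$ in this range. Let $\tilde\mu$, $\tilde\Sigma$, $\tilde\Phi$ correspond to $x+\delta$. The law of large numbers gives $\tilde\mu(A_i)=\mu(A_i)=0$.

This contradicts the inclusion $K\subseteq\tilde\Sigma$, due to Buyarov and Rakhmanov~\cite{BR}, whose proof we recall. The function $\int\log|z-y|\,d(\tilde\mu-\mu)(y)$ is superharmonic off $\tilde\Sigma$, tends to $+\infty$ at infinity, and equals $\Phi-\tilde\Phi$ on $\R$. It is at least $\min\Phi-\min\tilde\Phi$ on $\tilde\Sigma$, hence strictly larger off $\tilde\Sigma$. On $K$ it is at most this value.
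\end{proof}

As $K$ is symmetric and contains a cut, it has at most two components exactly when it has the form considered in Theorem~\ref{thm:two}. This completes the proof of Main Result~\ref{res:limit}.

\section{Solution of the hydrodynamic chain}\label{sec:chain}

The variables $u^{-k}$ in~\eqref{eq:chainvars} are corrections of relative order $1/N$. The string equation allows us to deduce them from the leading order alone. For $K=[-2\sqrt u,2\sqrt u]$ we have $z^2=u(\xi+2+\xi^{-1})$. The even polynomial $h$ is then a Laurent polynomial $\sum_kh_k\xi^k$ with $h_{-k}=h_k$. The points $z=2\sqrt u\cos\theta$ of $K$ correspond to $\xi=e^{2\mathrm{i}\theta}$.

\begin{theorem}\label{thm:chain}
Let $K$ be an interval. If $h>0$ on $K$, then along every thermodynamic sequence
\begin{equation}\label{eq:g}
G_{n+j,n}\to g_j:=\frac1\pi\int_0^\pi\frac{\cos2j\theta}{h(2\sqrt u\cos\theta)}\,d\theta,\qquad j\in\Z .
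\end{equation}
If $h$ has a zero on $K$, then $G_{nn}\to+\infty$.
\end{theorem}

\begin{proof}
Each entry of $V'(L)$ is a polynomial in finitely many neighbouring entries of $L$. By~\eqref{eq:phi}, $V'(z)\chi_0=(V'(z)/\sqrt{z^2-4u})\,\chi_1$, and $V'(z)/\sqrt{z^2-4u}=h+O(\xi^{-1})$. Theorems~\ref{thm:string}$(ii)$ and~\ref{thm:two} therefore give
\begin{equation}\label{eq:Hlim}
H_{n,n+k}\to h_k\quad(k\in\Z),\qquad G_{nn}/N\to0,
\end{equation}
along every thermodynamic sequence.

Suppose that $0<c\le h\le C$ on $K$. Since~\eqref{eq:Hlim} holds along every thermodynamic sequence, there is $\delta>0$ such that, for large $N$,
\[
|H_{i,i+k}-h_k|\le\frac{c}{4d},\qquad G_{ii}\le N\qquad\text{whenever }|i/N-x|\le2\delta .
\]
Let $H_I$ be the principal submatrix of $H$ on $I=\{i:|i/N-x|\le\delta\}$. It has at most $2d-1$ non-zero diagonals, so it differs by at most $c/2$ in norm from the Toeplitz matrix with symbol $h$. Thus $c/2\le H_I\le2C$, and
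\begin{equation}\label{eq:neumann}
H_I^{-1}=\frac1{2C}\sum_{p\ge0}\Big(1-\frac{H_I}{2C}\Big)^p .
\end{equation}
The $p$-th power has norm at most $(1-c/4C)^p$ and vanishes at distance greater than $p(d-1)$ from the diagonal. So the entries of $H_I^{-1}$ decay exponentially away from the diagonal, uniformly in $N$. By Theorem~\ref{thm:string}$(iii)$, for $i\in I$,
\[
\sum_{l\in I}H_{il}G_{ln}=\delta_{in}-\sum_{l\notin I}H_{il}G_{ln}.
\]
The last sum vanishes unless $i$ is within distance $d$ of an end of $I$. It is $O(N)$, because $|G_{ln}|\le\sqrt{G_{ll}G_{nn}}$ by positivity. Hence $G_{n+j,n}-(H_I^{-1})_{n+j,n}$ is exponentially small in $N$. By~\eqref{eq:Hlim} we can pass to the limit termwise in~\eqref{eq:neumann}. The result is the $j$-th Fourier coefficient of $1/h$ on $|\xi|=1$, which proves~\eqref{eq:g}.

Now suppose that $h$ has a zero on $K$. For a Laurent polynomial $v=\sum_jv_j\xi^j$ with real coefficients, \eqref{eq:dual} gives
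\[
0\le N\int\Big(\psi_n-\frac1N\sum_jv_j\,q_{2n+2j}\,\rho\Big)^2dy=G_{nn}-2v_0+\sum_{i,j}v_iv_jH_{n+i,n+j}.
\]
So $\liminf G_{nn}$ is at least the mean of $2\re v-h|v|^2$ over $|\xi|=1$. Letting $v$ approximate $1/(h+\epsilon)$ uniformly, we see that $\liminf G_{nn}$ is at least the mean of $1/(h+\epsilon)$. This tends to $+\infty$ as $\epsilon\to0$, because $h$ is a non-negative trigonometric polynomial with a zero.
\end{proof}

By~\eqref{eq:Gw}, formula~\eqref{eq:g} is~\eqref{eq:uneg}, and Theorem~\ref{thm:two} gives $u^0=u$ and $u^k=2$. Conversely, suppose that the limits~\eqref{eq:chainvars} exist and are finite. Then all $w^\ell_n$ converge and $w^{-1}_n\to0$. So $K$ is an interval by Main Result~\ref{res:limit}, and $h>0$ on $K$ by Theorem~\ref{thm:chain}. It remains to check the differential equations. The regular one-cut phase is an open set of parameters, in which $u$ is an analytic solution of~\eqref{eq:hodograph}; see~\cite{KM}.

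\begin{proposition}\label{prop:solves}
In the regular one-cut phase, the limits~\eqref{eq:chainvars} solve the hydrodynamic chain of \textup{\cite[Theorem 4.1]{BDM}}.
\end{proposition}

\begin{proof}
In the variables $g_0=2u^{-1}$ and $g_{\pm j}=u^{-j-1}$, $j\ge1$, the chain reads
\begin{align*}
\partial_{t_2}u^0&=u^0\,\partial_x(u^0u^1),\\
\partial_{t_2}u^k&=\big((k+1)u^{k+1}-(k-1)u^{k-1}\big)\partial_xu^0-u^k\partial_x(u^0u^1)+u^0\partial_x\big(u^{k+1}+(1-\delta_{k1})u^{k-1}\big),\\
\partial_{t_2}g_j&=\big((j+1)g_{j+1}-(j-1)g_{j-1}\big)\partial_xu^0+g_j\,\partial_x(u^0u^1)+u^0\partial_x(g_{j+1}+g_{j-1}),
\end{align*}
for $k\ge1$ and $j\ge0$. Equation~\eqref{eq:hodograph} gives the Hopf hierarchy $\partial_{t_{2j}}u=j\binom{2j}ju^j\partial_xu$. Its first member is the first line. The second line holds identically for $u^k=2$.

For the third line, consider $Y=h\sqrt{z^2-4u}=V'(z)-2x/z+O(z^{-3})$. Its derivatives in $x$ and $t_2$ are polynomials divided by $\sqrt{z^2-4u}$. Their behaviour at infinity fixes them:
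\[
\partial_xY=-\frac2{\sqrt{z^2-4u}},\qquad \partial_{t_2}Y=-\frac{2(z^2-2u)}{\sqrt{z^2-4u}} .
\]
So the operator $\mathcal D=\partial_{t_2}-u(\xi+\xi^{-1})\partial_x$, acting at fixed $z$, annihilates $Y$. From $\mathcal Du=-(z^2-4u)\,\partial_xu$ we get $\mathcal D\log\sqrt{z^2-4u}=2\partial_xu$ and $\mathcal D\log\xi=(\xi-\xi^{-1})\partial_xu$. The function $g=1/h=\sqrt{z^2-4u}/Y$ thus satisfies $\mathcal Dg=2g\,\partial_xu$. With derivatives taken at fixed $\xi$, this reads
\[
\partial_{t_2}g=u(\xi+\xi^{-1})\,\partial_xg+\big(2g-(\xi-\xi^{-1})\,\xi\partial_\xi g\big)\partial_xu .
\]
On $|\xi|=1$ we have $g=\sum_jg_j\xi^j$, and the coefficient of $\xi^j$ is the third line of the chain.
\end{proof}

\begin{remark}
For the quartic potential, $t_4<0$, we have $h(z)=1-2t_2-4t_4(z^2+2u)$, and~\eqref{eq:uneg} becomes
\[
u^{-1}=\frac1{2\sqrt{h(0)\,h(2\sqrt u)}},\qquad
u^{-k}=2u^{-1}\left(\frac{\sqrt{h(0)}-\sqrt{h(2\sqrt u)}}{\sqrt{h(0)}+\sqrt{h(2\sqrt u)}}\right)^{k-1}\quad(k\ge2).
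\]
The cut splits when $h(0)=0$. There $\partial_xu=1/h(2\sqrt u)$ stays finite, so the non-negative half of the chain has no gradient catastrophe. The transition is detected by the negative half, which blows up with the alternating profile of the two-cut values in~\eqref{eq:limits}.
\end{remark}

\appendix
\section{Confinement of the eigenvalues}\label{app:conf}

We prove~\eqref{eq:conf} by the usual large deviation argument, allowing some filling numbers to be $o(N)$. Consider first free filling. For each weak neighbourhood of $\mu$, the measure $N^{-1}\sum_i\delta_{\lambda_i}$ lies outside it with probability $O(e^{-cN^2})$. If $\mu\ne0$ this is \cite[Theorem 1.1]{BG} (see also \cite[Theorem 2.6.1]{AGZ}), because the conditions of Definition~\ref{def:adm} characterise $\mu$ as the minimiser of the energy. If $\mu=0$ it is trivial.

To pass to fixed filling, we use
\[
\frac{Z_{\mm+\ee_j}}{Z_\mm}=\frac1{m_j+1}\int_{A_j}\pi_\mm(y)\,dy,\qquad \pi_\mm(y)=e^{-NV_N(y)}\,\E_\mm\prod_i|y-\lambda_i| .
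\]
This ratio is $e^{O(N)}$ uniformly for $|\mm|=O(N)$; the lower bound is Jensen's inequality. An admissible filling is within $o(N)$ of the most probable one, so its probability is $e^{-o(N^2)}$. The concentration estimate therefore holds under $\E_\mm$ too, and the first part of~\eqref{eq:conf} follows.

If $m_j\ge1$, the one-point density on $A_j$ is $m_j\,\pi_{\mm-\ee_j}/\int_{A_j}\pi_{\mm-\ee_j}$. Bound $|y-\lambda_i|$ by $\max(|y-\lambda_i|,\delta)$, use concentration, and let $\delta\to0$. By Dini's theorem, $\pi_{\mm-\ee_j}(y)\le e^{-N\Phi(y)+o(N)}$ uniformly on $A_j$. Jensen's inequality on short intervals around a point of $K_j$ gives $\int_{A_j}\pi_{\mm-\ee_j}\ge e^{-N\min\Phi-o(N)}$. This proves the second part.

For the ensemble~\eqref{eq:tau} on the real line, with $m/N\to2x$, the same argument applies on compact sets. The tails are controlled by $\E_m\exp(\epsilon N\sum_i\lambda_i^2)\le e^{CN^2}$ for small $\epsilon$, which by Jensen's inequality also gives $\E_m\prod_i(1+|\lambda_i|)^2\le e^{C'N}$. We obtain the classical estimate (cf.~\cite{Jo,BG}) that the one-point density is $O(e^{-cN(1+y^2)})$ outside any neighbourhood $A$ of $K$. In particular, for every $p$,
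\begin{equation}\label{eq:outlier}
\E_m\sum_i(1+|\lambda_i|)^p\,\mathbf 1_{\{\lambda_i\notin A\}}=O(e^{-cN}).
\end{equation}

\end{document}
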